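\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[The Erd\H os--Szekeres constant for ordered matchings]{The sharp constant in the Erd\H os--Szekeres theorem for ordered uniform matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A clique in an ordered $r$-uniform matching is a set of edges every two of which are in the same relative position. We prove that, for all $r,m\ge2$, a matching with more than $(r-1)!\,m^{2^r-1}$ edges contains a clique of size $m+1$, and that the constant $(r-1)!$ is best possible for every $r$. It was previously known to lie between $1$ and $2^{r-1}(r-1)!$. As a consequence, for all $r$ and $n$ the size of the largest clique guaranteed in a matching with $n$ edges is one of two explicit consecutive integers.

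The result extends, with an asymptotically optimal bound, to the off-diagonal problem of Dudek, Grytczuk and Ruci\'nski. We also find the second-order term in the diagonal case, and we solve the off-diagonal problem exactly for $r=3$ and $r=4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matchings, patterns, and cliques}
Let $r\ge2$. An \emph{ordered $r$-uniform matching}, or just a \emph{matching}, is a finite family of pairwise disjoint $r$-element subsets of $\mathbb R$, called \emph{edges}, considered up to order-isomorphism. Its \emph{size} is the number of edges. If every edge is given its own letter, then reading the vertices from left to right turns the matching into a word. A matching of size two is a \emph{pattern}, and we write it in letters $A$ and $B$. A \emph{$P$-clique} is a matching in which every two edges form pattern $P$. A single edge is a $P$-clique for every~$P$.

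Dudek, Grytczuk and Ruci\'nski \cite{DGR} call a pattern \emph{collectable} if it has arbitrarily large cliques. They showed \cite[Proposition 2.1]{DGR} that $P$ is collectable if and only if it splits into \emph{blocks} of the form $A^tB^t$ or $B^tA^t$, and that no other pattern has a clique of size three. For instance, $|AABB|BA|$ is collectable, while $AABABB$ is not. A matching is \emph{clean} if all patterns occurring in it are collectable.

Let $\ba=(a_P)$ assign a positive integer to every collectable pattern. We call a matching \emph{admissible} if, for every collectable $P$, it has no $P$-clique of size $a_P+1$. Let $f(\ba)$ be the largest size of an admissible matching. In the diagonal case, when all $a_P$ equal $m$, we write $f_r(m)$. The problem of determining $f(\ba)$, an analog of the Erd\H os--Szekeres theorem \cite{ES} on monotone subsequences, was posed in \cite[Section 4.3]{DGR}.

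\subsection{Earlier Erd\H os--Szekeres type results}
For $r=2$ the answer is the product of the three parameters \cite{DGR2}. For general $r$, the main theorem of \cite{DGR} gives the following.

\begin{theorem}[\cite{DGR}]\label{thm:DGR}
We have $f(\ba)\le 2^{(3^{r-2}-1)/2}\prod_Pa_P$, where the product runs over all $3^{r-1}$ collectable patterns. A clean admissible matching has size at most $\prod_Pa_P$.
\end{theorem}

Anastos, Jin, Kwan and Sudakov \cite{AJKS} lowered the exponent in the diagonal case, showed that $f_r(m)\ge m^{2^r-1}$ (see also \cite[Section 4.1]{DGR}), and proved that this is the right order of magnitude for $r=3,4$. They asked for an exact, or at least asymptotic, answer in these cases. The order of magnitude of $f(\ba)$ for all $r$ was then found by Sauermann and Zakharov \cite{SZ}.

To state their result, let the \emph{type} of a collectable pattern with blocks of lengths $2t_1,\dots,2t_s$ be the set $\{t_1,\,t_1+t_2,\,\dots,\,t_1+\dots+t_{s-1}\}\subseteq[r-1]$. Thus $|AABB|BA|$ has type $\{2\}$. There are $2^{|S|}$ patterns of type $S$. Let $w(S)$ be the product of their parameters $a_P$, and put
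\begin{equation}\label{eq:Sigma}
\Sigma(\ba)=\sum_{\varnothing=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_{r-1}=[r-1]}w(S_0)w(S_1)\cdots w(S_{r-1}).
\end{equation}
The sum has $(r-1)!$ terms, and in the diagonal case each of them equals $m^{2^r-1}$.

\begin{theorem}[\cite{SZ}]\label{thm:SZ}
The number $f(\ba)$ is at least the largest term of the sum \eqref{eq:Sigma} and at most $2^{r-1}\Sigma(\ba)$. In particular, $m^{2^r-1}\le f_r(m)\le2^{r-1}(r-1)!\,m^{2^r-1}$.
\end{theorem}

\subsection{The main result}
We close the gap of $2^{r-1}(r-1)!$ in Theorem \ref{thm:SZ} by improving both bounds.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $m:=\min_Pa_P\ge2$. Then
\begin{itemize}
\item[(a)] every matching of size greater than $\Sigma(\ba)$ contains a $P$-clique of size $a_P+1$ for some collectable pattern $P$, that is, $f(\ba)\le\Sigma(\ba)$;
\item[(b)] $f(\ba)\ge\left(1-\frac1{m^2-1}\right)\Sigma(\ba)$;
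\item[(c)] some clean admissible matching has size at least $\left(1-\frac1m\right)\left(1-\frac1{m^2-1}\right)\Sigma(\ba)$.
\end{itemize}
For $r\le5$, part (a) holds also when $m=1$.
\end{theorem}

So, as $m\to\infty$, the asymptotically optimal bound in both parts of Theorem \ref{thm:DGR} is $\Sigma(\ba)$. The error terms depend neither on $r$ nor on the ratios between the parameters. The assumption $m\ge2$ just says that the cliques we seek have at least three edges.

One may hope that in fact $f(\ba)=\Sigma(\ba)$. Our second result shows that this fails for every $r\ge4$, and that the order of the error term in (b) is correct.

\begin{theorem}\label{thm:second}
For all $r\ge4$ and $m\ge2$,
\[
f_r(m)=(r-1)!\,m^{2^r-1}\left(1-\frac1{6m^2}+O\left(\frac1{m^3}\right)\right).
\]
\end{theorem}

\noindent Here and below, the constants hidden in $O(\cdot)$ are absolute, unless a subscript indicates otherwise. For the first two open uniformities we have a complete answer.

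\begin{theorem}\label{thm:exact}
Let the $a_P$ be arbitrary positive integers. If $r=3$, then $f(\ba)=\Sigma(\ba)$. If $r=4$, then
\[
f(\ba)=\Sigma(\ba)-w(\varnothing)\,w(\{2\})\,w(\{1,2,3\})\min\{c_1,c_3\},
\]
where $c_1=a_{ABABAABB}\,a_{ABABBBAA}$ and $c_3=a_{AABBABAB}\,a_{AABBBABA}$. In particular, $f_3(m)=2m^7$ and $f_4(m)=6m^{15}-m^{13}$.
\end{theorem}

\subsection{Corollaries}
As in \cite{AJKS}, let $L_r(n)$ be the largest integer $L$ such that every matching of size $n$ contains a $P$-clique of size $L$ for some pattern $P$, collectable or not. Theorem \ref{thm:SZ} determines $L_r(n)$ up to a constant factor. We can now determine it up to an additive error of one.

\begin{cor}
Let $r\ge2$, $n\ge1$, and $\ell=\big\lceil (n/(r-1)!)^{1/(2^r-1)}\big\rceil$.
\begin{itemize}
\item[(a)] We have $L_r(n)\in\{\ell,\ell+1\}$.
\item[(b)] For every $r$, the set of $n$ with $L_r(n)=\ell+1$ has density zero. For $r\ge4$ it is infinite.
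\item[(c)] For $n\ge3$ we have $L_3(n)=\lceil(n/2)^{1/7}\rceil$, and for $n\ge6$ the number $L_4(n)$ is the least positive integer $m$ with $6m^{15}-m^{13}\ge n$.
\end{itemize}
\end{cor}

\begin{proof}
Only collectable patterns have cliques of size three. Hence, for $m\ge2$, we have $L_r(n)\le m$ if and only if $n\le f_r(m)$. Also, $L_r(n)\ge2$ for $n\ge2$. Thus (c) follows from Theorem \ref{thm:exact}.

The bound $L_r(n)\ge\ell$ is trivial for $\ell\le2$, while for $\ell\ge3$ it holds because $n>(r-1)!(\ell-1)^{2^r-1}\ge f_r(\ell-1)$. By Theorem \ref{thm:main}(b),
\[
f_r(\ell+1)\ge\tfrac{\ell}{\ell+1}(r-1)!(\ell+1)^{2^r-1}\ge(r-1)!\,\ell^{2^r-1}\ge n,
\]
which proves (a). For $\ell\ge2$, the value $\ell+1$ is taken exactly when $f_r(\ell)<n\le(r-1)!\,\ell^{2^r-1}$. For a given $\ell$ there are $O_r(\ell^{2^r-3})$ such $n$, so there are $O_r(N^{1-1/(2^r-1)})$ of them up to $N$. If $r\ge4$, then by Theorem \ref{thm:second} there is at least one for every large $\ell$.
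\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Like Sauermann and Zakharov \cite{SZ}, we run a recursion over partite matchings. In each step their upper bound loses a factor of two, while their construction follows just one branch of the recursion. After some preparations, we show how to follow all branches at once, and then how to remove the factor of two.

\subsection{Partite and tight matchings}
For an edge $e=\{e_1<\dots<e_r\}$ and $i\in[r-1]$, the open interval $I_i(e)=(e_i,e_{i+1})$ is the $i$-th \emph{gap} of $e$. Let $S\subseteq[r-1]$. We write $i\notin S$ for $i\in[r-1]\setminus S$, and $S+i$ for $S\cup\{i\}$. Cutting $[r]$ after each element of $S$ yields $|S|+1$ intervals, called the \emph{$S$-parts}. The \emph{span} of $e$ in a part $U$ is the closed interval $J_U(e)=[e_{\min U},e_{\max U}]$.

A part with at least two elements is a \emph{track}. Every $i\notin S$ belongs to $U^-:=U\setminus\{\max U\}$ for exactly one track $U$. Two indices $i,k\notin S$ are \emph{separated} if their tracks differ. A real number is a \emph{free point} if it is not a vertex of the matching under consideration. A free point lies in $J_U(e)$ if and only if it lies in $I_i(e)$ for some $i\in U^-$.

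A matching is \emph{$S$-partite} if, for each $i\in S$, the $i$-th gaps of its edges have a common point. Its word is then a concatenation of $|S|+1$ \emph{segments}, one for each $S$-part. The following three facts will be used freely.
\begin{itemize}
\item The edges of an $S$-partite matching whose $i$-th gaps contain a given point form an $(S+i)$-partite matching.
\item Every collectable pattern in an $S$-partite matching has a type containing $S$.
\item Two edges of an $S$-partite matching form a pattern of type $S$ if and only if their spans are disjoint in every track.
\end{itemize}
An $S$-partite matching with no pattern of type $S$ is called \emph{$S$-tight}. Let $F(S)$ and $F^\circ(S)$ be the largest sizes of an admissible $S$-partite and of an admissible $S$-tight matching, respectively. Then $F(\varnothing)=f(\ba)$ and $F^\circ([r-1])=1$. We will compare these numbers with those defined by $\Sigma^\circ([r-1])=1$ and
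\begin{equation}\label{eq:rec}
\Sigma(S)=w(S)\Sigma^\circ(S),\qquad\quad \Sigma^\circ(S)=\sum_{i\notin S}\Sigma(S+i)\quad\text{for }S\ne[r-1].
\end{equation}
Clearly, $\Sigma(\varnothing)=\Sigma(\ba)$.

Let $i\notin S$. A pattern of type $S+i$ is an \emph{$(S,i)$-crossing} if the two blocks meeting at $i$ begin with the same letter, as in $A^sB^s|A^tB^t$. Otherwise, as in $A^sB^s|B^tA^t$, it is an \emph{$(S,i)$-nesting}. In a nesting, the $i$-th gap of one edge, called \emph{outer}, contains the whole span of the other edge in the track of $i$, and the spans in all other $S$-parts are disjoint. There are $2^{|S|}$ patterns of each kind. Let $c(S,i)$ be the product of $a_P$ over the $(S,i)$-crossings.

\begin{lemma}\label{lem:split}
Let $M$ be admissible and $S$-partite.
\begin{itemize}
\item[(i)] $M$ splits into $w(S)$ classes which are $S$-tight.
\item[(ii)] Let $i\notin S$. Every $(S+i)$-partite $M'\subseteq M$ splits into $w(S+i)$ classes which are $(S+i)$-tight, so that $c(S,i)$ of them, called \emph{inner classes}, contain no outer edge of any $(S,i)$-nesting in $M$.
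\end{itemize}
Empty classes are allowed.
\end{lemma}

\begin{proof}
Let $P$ be a pattern of type $S$ or an $(S,i)$-nesting. Fix one of its two letters, choosing the outer one for a nesting. Write $v\prec u$ if $u$ and $v$ form $P$ with $u$ in the role of that letter. This means that in every $S$-part the span of $v$ lies on a prescribed side of the span of $u$, except that for a nesting, in the track of $i$, it lies inside $I_i(u)$. So $\prec$ is a partial order on $M$, and its chains are $P$-cliques. The \emph{$P$-height} of $u$, the size of a longest chain with top $u$, therefore belongs to $[a_P]$. Edges of equal $P$-height do not form $P$.

For (i), classify the edges by their heights for all patterns of type $S$. For (ii), classify the edges of $M'$ by their heights in $M'$ for the $(S,i)$-crossings and by their heights in $M$ for the $(S,i)$-nestings. The inner classes are those in which all the latter heights equal $1$.
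\end{proof}

\subsection{Constructions}
We use three operations. The first is a special case of the blow-up from \cite[Section 4.1]{DGR}; product constructions of this kind also give the lower bounds in \cite{AJKS,SZ}.

Let $P$ have type $S$, and let $N$ be an admissible $S$-partite matching in which $P$ does not occur. Take $a_P$ copies of $N$. For each $j$, concatenate their $j$-th segments, in increasing order if the $j$-th block of $P$ begins with $A$ and in decreasing order otherwise. These concatenations are the segments of the \emph{$P$-blow-up} of $N$. Edges from different copies form $P$, so the blow-up is admissible and $S$-partite. Blowing up an $S$-tight matching by all patterns of type $S$ in turn, and recalling Lemma \ref{lem:split}(i), we get
\begin{equation}\label{eq:FF}
F(S)=w(S)F^\circ(S).
\end{equation}

The second operation exploits non-collectable patterns. Let $U$ be a track with $U^-=\{p,\dots,q\}$. For each $i\in U^-$ let $N_i$ be an admissible $(S+i)$-partite matching, and let $X_iY_i$ be its segment for $U$, cut at $i$. The \emph{staircase} of $N_p,\dots,N_q$ is the $S$-partite matching whose segment for $U$ is
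\[
X_qX_{q-1}\cdots X_p\;Y_qY_{q-1}\cdots Y_p,
\]
and whose other segments are concatenations of the corresponding segments of the $N_i$. The place between $X_p$ and $Y_q$ is its \emph{center}. For $i>k$, an edge of $N_i$ and an edge of $N_k$ form in this segment a word $A^xB^yA^{t-x}B^{t-y}$ with $t>x>y\ge1$, so their pattern is not collectable. Hence the staircase is admissible and $S$-tight.

\begin{lemma}\label{lem:one}
If $S$ has exactly one track, then $F^\circ(S)=\sum_{i\notin S}F(S+i)$.
\end{lemma}

\begin{proof}
The staircase gives the lower bound. Conversely, in an $S$-tight matching the spans in the only track pairwise intersect, so they share a free point. Classify the edges by the gap which contains it.
\end{proof}

The third operation works for any number of tracks, at a small cost. Call a matching \emph{$S$-flat} if it is $S$-tight and contains no $(S,i)$-nesting for any $i\notin S$.

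\begin{lemma}\label{lem:insert}
If $N$ is an admissible $S$-flat matching, possibly empty, then
\[
F^\circ(S)\ge|N|+\sum_{i\notin S}\big(w(S+i)-c(S,i)\big)F^\circ(S+i).
\]
\end{lemma}

\begin{proof}
Fix $i\notin S$. Blow up a largest admissible $(S+i)$-tight matching by all $(S,i)$-crossings. The resulting matching $K$ has size $c(S,i)F^\circ(S+i)$ and no $(S,i)$-nesting. Now blow up $K$ by all $(S,i)$-nestings. We get an admissible matching made of $w(S+i)/c(S,i)$ copies of $K$. Each copy occupies a stretch of consecutive vertices in every segment, and edges from different copies form $(S,i)$-nestings.

In the two segments which meet at $i$ the copies appear in opposite orders. So the two stretches of the innermost copy are adjacent, and this copy occupies just one stretch for each $S$-part. Replace these $|S|+1$ stretches by the segments of $N$.

An edge of $N$ forms with an edge of a surviving copy the same nesting as the removed edges did. A clique of an $(S,i)$-nesting has at most one edge in $N$, so a clique of the same pattern and size existed before the replacement. Any other clique lies within $N$ or within one copy of $K$. Thus the new matching is admissible, and it has $(w(S+i)-c(S,i))F^\circ(S+i)$ more edges than $N$.

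Every collectable pattern involving a new edge has a type containing $i$. So the new matching is $S$-tight and has no $(S,k)$-nesting with $k\ne i$. The step used only that $N$ is admissible, $S$-tight and free of $(S,i)$-nestings. We may therefore repeat it for all the remaining indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
We have $c(S,i)\le m^{-2^{|S|}}w(S+i)$. So Lemma \ref{lem:insert} with $N=\varnothing$ yields, by downward induction on $S$,
\begin{equation}\label{eq:low}
F^\circ(S)\ge\Sigma^\circ(S)\prod_{j\ge|S|}\big(1-m^{-2^j}\big).
\end{equation}
Moreover, $\prod_{j\ge1}(1-m^{-2^j})\ge1-\sum_{j\ge1}m^{-2j}=1-1/(m^2-1)$. The matchings witnessing \eqref{eq:low} are built from single edges without staircases, so they are clean. Blowing up the one for $S=\varnothing$ by $A^rB^r$ proves (c). For (b), note that $f(\ba)=w(\varnothing)\sum_sw(\{s\})F^\circ(\{s\})$ by \eqref{eq:FF} and Lemma \ref{lem:one}, and apply \eqref{eq:low} to the sets $\{s\}$.
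\end{proof}

\subsection{Piercing the spans}
Any two edges of an $S$-tight matching have intersecting spans in some track. We would like to choose a free point $z_U$ for each track $U$ so that every edge $e$ is \emph{pierced}, that is, $z_U\in J_U(e)$ for some $U$. The pierced edges then split into disjoint $(S+i)$-partite matchings $M_i$, $i\notin S$. For two tracks such points exist by a theorem of Gy\'arf\'as and Lehel, whose short proof we include.

\begin{lemma}[\cite{GL}]\label{lem:two}
If $S$ has one or two tracks, then all edges of an $S$-tight matching can be pierced.
\end{lemma}

\begin{proof}
If the spans in some track pairwise intersect, then they share a free point and we are done. Otherwise there are two tracks $U$ and $V$. Let $z$ be the least vertex such that two edges $e,e'$ whose $U$-spans end at or before $z$ have disjoint $V$-spans. Take $z_U$ immediately to the left of $z$.

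An edge not pierced by $z_U$ is \emph{left}, with its $U$-span ending before $z$, or \emph{right}, with its $U$-span starting after $z$. The $V$-spans of two left edges intersect by the choice of $z$. Those of a left and a right edge intersect by tightness. The $V$-span of every right edge meets both $J_V(e)$ and $J_V(e')$, so it contains the interval between them. Hence all these $V$-spans pairwise intersect and share a free point $z_V$.
\end{proof}

With three or more tracks a constant fraction of the edges may have to stay unpierced, see \cite{BGS}. We show that few edges are missed when any two points from different tracks pierce few edges in common. The first step, a fractional cover obtained by counting endpoints and using duality, follows Alon \cite{Alon}.

\begin{lemma}\label{lem:pierce}
Let $S\ne[r-1]$ and let $M$ be admissible and $S$-tight. The points $z_U$ can be chosen so that at most $8\sum_{\{i,k\}}F(S+i+k)$ edges are not pierced, where the sum runs over unordered pairs of separated indices.
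\end{lemma}

\begin{proof}
Assume that $M\ne\varnothing$. For distinct tracks $U,V$ put
\[
C_{UV}=\sum_{i\in U^-,\;k\in V^-}F(S+i+k)\qquad\text{and}\qquad E_U=\sum_{V\ne U}C_{UV}.
\]
For any free points $p,q$, at most $C_{UV}$ edges $e$ satisfy both $p\in J_U(e)$ and $q\in J_V(e)$.

Let $p_U(e)$ be a free point immediately to the right of the left end of $J_U(e)$. If $J_U(e)$ meets $J_U(e')$, then $p_U(e')\in J_U(e)$ or $p_U(e)\in J_U(e')$. So the matrix $H$ with entries $H(e,e')=|\{U: p_U(e')\in J_U(e)\}|$ satisfies $H(e,e')+H(e',e)\ge1$ for all $e,e'\in M$, equal or not. Thus $x^{\mathsf T}Hx\ge1/2$ for every probability vector $x$. By the minimax theorem, there is a probability vector $\rho$ such that all entries of $H\rho$ are at least $1/2$.

Let $y_U$ be the measure which puts mass $2\rho(e)$ at $p_U(e)$ for each $e\in M$. Its total mass is $2$, and $\sum_Uy_U(J_U(e))\ge1$ for every $e$. Hence we can choose weights
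\[
0\le\mu_U(e)\le y_U(J_U(e))\qquad\text{with}\qquad\sum_U\mu_U(e)=1\quad\text{for every }e\in M.
\]

Fix $U$, and let $\cL,\cR\subseteq M$ be such that all $U$-spans of $\cL$ lie to the left of all $U$-spans of $\cR$. We claim that
\begin{equation}\label{eq:LR}
\min\{\mu_U(\cL),\mu_U(\cR)\}\le2E_U.
\end{equation}
Let $\alpha$ and $\beta$ be the $y_U$-measures of the unions of the $U$-spans of $\cL$ and of $\cR$. Then $\alpha+\beta\le2$. For a track $V\ne U$ and a free point $q$,
\[
\sum_{e\in\cL:\;q\in J_V(e)}\mu_U(e)\le\sum_{e\in\cL:\;q\in J_V(e)}y_U(J_U(e))\le\alpha C_{UV},
\]
because each atom of $y_U$ is counted at most $C_{UV}$ times. The same holds for $\cR$ with $\beta$ in place of $\alpha$. By tightness, for every $(e,e')\in\cL\times\cR$ there is $V\ne U$ with $p_V(e')\in J_V(e)$ or $p_V(e)\in J_V(e')$. Consequently,
\[
\mu_U(\cL)\mu_U(\cR)\le E_U\big(\alpha\mu_U(\cR)+\beta\mu_U(\cL)\big)\le2E_U\max\{\mu_U(\cL),\mu_U(\cR)\},
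\]
which gives \eqref{eq:LR}.

If $\mu_U(M)\le2E_U$, choose $z_U$ arbitrarily. Otherwise, let $z$ be the least vertex such that the edges whose $U$-spans end at or before $z$ have $\mu_U$-weight greater than $2E_U$, and take $z_U$ immediately to the left of $z$. The edges with $U$-spans to the left of $z_U$ weigh at most $2E_U$ by the choice of $z$. Those with $U$-spans to the right of $z_U$ weigh at most $2E_U$ by \eqref{eq:LR}. In either case, the edges with $z_U\notin J_U(e)$ have $\mu_U$-weight at most $4E_U$. Since $\sum_U\mu_U(e)=1$, the number of unpierced edges is at most $4\sum_UE_U$, as required.
\end{proof}

\subsection{Forced deficits}
It remains to find room for the unpierced edges. We show that, for separated $i$ and $k$, the matchings $M_i$ and $M_k$ cannot both be nearly extremal. This needs some structural information, which we carry along in the induction. Call a set $S\ne[r-1]$ \emph{good} if every admissible $S$-tight matching $M$ has $(S+i)$-partite sub-matchings $M_i$, $i\notin S$, such that
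\begin{equation}\label{eq:good}
|M|\le\sum_{i\notin S}\min\big\{\Sigma(S+i),\;|M_i|+8\Sigma^\circ(S+i)\big\}.
\end{equation}
We also declare $[r-1]$ good. By \eqref{eq:rec} and \eqref{eq:FF}, a good set $S$ satisfies $F^\circ(S)\le\Sigma^\circ(S)$ and $F(S)\le\Sigma(S)$.

\begin{lemma}\label{lem:deficit}
Let $m=\min_Pa_P\ge2$. Let $S$ have at least two tracks, let all proper supersets of $S$ be good, and put $\gamma=m^{2^{|S|}}$. Let $M$ be admissible and $S$-tight, with disjoint $(S+i)$-partite sub-matchings $M_i$, $i\notin S$. Then there are numbers $\lambda_{ik}\ge0$, indexed by ordered pairs of separated indices, such that
\begin{equation}\label{eq:def}
|M_i|\le\Sigma(S+i)-\sum_k\lambda_{ik}\qquad\text{for all }i\notin S,
\end{equation}
and for all separated $i,k$,
\begin{itemize}
\item[(i)] $\lambda_{ik}+\lambda_{ki}\ge8\,\Sigma(S+i+k)$, provided that $|S|\ge2$;
\item[(ii)] $\lambda_{ik}+\lambda_{ki}\ge(\gamma-4\sqrt\gamma)\,\Sigma(S+i+k)$.
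\end{itemize}
\end{lemma}

\begin{proof}
Split each $M_i$ as in Lemma \ref{lem:split}(ii). Since $S+i$ is good, each of the $w(S+i)$ classes has size at most $\Sigma^\circ(S+i)$. Moreover, writing $x_+=\max\{x,0\}$, each inner class $N$ has $(S+i+k)$-partite sub-matchings $N_k$ such that
\[
|N|\le\Sigma^\circ(S+i)-\sum_{k\notin S+i}\big(\Sigma(S+i+k)-|N_k|-8\Sigma^\circ(S+i+k)\big)_+.
\]
Let $\lambda_{ik}$ be the sum, over the inner classes of $M_i$, of the terms with index $k$. Then \eqref{eq:def} holds.

Fix separated indices $i$ and $k$, with tracks $U$ and $V$. Put $T=S+i+k$, $C=\Sigma(T)$ and $\eps=1/w(T)$, so that $\Sigma^\circ(T)=\eps C$ and $\eps\le\gamma^{-4}$. Let $X_1,\dots,X_\alpha$ be the matchings $N_k$ coming from the inner classes of $M_i$, and let $Y_1,\dots,Y_\beta$ be the matchings $N_i$ coming from the inner classes of $M_k$. Here $\alpha=c(S,i)\ge\gamma$ and $\beta=c(S,k)\ge\gamma$. All these matchings are $T$-partite and they are pairwise disjoint. The numbers $x_s=|X_s|/C$ and $y_t=|Y_t|/C$ lie in $[0,1]$; let $\xi$ and $\eta$ be their respective averages. We have $\lambda_{ik}\ge\alpha C(1-\xi-8\eps)_+$ and $\lambda_{ki}\ge\beta C(1-\eta-8\eps)_+$, whence
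\begin{equation}\label{eq:lam}
\lambda_{ik}+\lambda_{ki}\ge\gamma C\,(2-\xi-\eta-16\eps).
\end{equation}
To bound $\xi+\eta$, we divide the pairs $(u,v)\in\bigcup_sX_s\times\bigcup_tY_t$ into three kinds. By the $T$-spans of an edge we mean its spans in the $T$-parts.

\smallskip
\emph{First kind: some $T$-span of $u$ meets some $T$-span of $v$.} Then a left end of a $T$-span of one of the two edges lies in a gap $I_l$ of the other, with $l\notin T$. Given $u$ and $l$, at most two such left ends of $u$ can lie in a gap $I_l(v)$, since $M$ is $S$-partite and an $S$-part contains at most two $T$-parts. Each of them lies in $I_l(v)$ for at most $\Sigma(T+l)$ edges $v\in Y_t$. The same holds with $u$ and $v$ interchanged. So $X_s\times Y_t$ contains at most $2\Sigma^\circ(T)(|X_s|+|Y_t|)\le4\eps C^2$ pairs of this kind.

\smallskip
\emph{Second kind: $I_i(v)$ contains $u_i$ or $u_{i+1}$, or $I_k(u)$ contains $v_k$ or $v_{k+1}$.} The edges of $M_k$ whose $i$-th gaps contain a given point form a $T$-partite matching, so there are at most $C$ of them. The same holds for $M_i$ and the $k$-th gaps. So altogether there are at most $2C\cdot C(\alpha\xi+\beta\eta)$ pairs of this kind.

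\smallskip
\emph{Third kind: all other pairs.} For such a pair, $J_U(v)$ avoids the two $T$-spans of $u$ contained in $J_U(u)$. So $J_U(v)$ is either disjoint from $J_U(u)$ or contained in $I_i(u)$. Likewise, $J_V(u)$ is either disjoint from $J_V(v)$ or contained in $I_k(v)$. In all other $S$-parts the spans of $u$ and $v$ are disjoint. If neither containment held, then $u$ and $v$ would form a pattern of type $S$. If only the first held, then $u$ would be the outer edge of an $(S,i)$-nesting. If only the second held, then $v$ would be the outer edge of an $(S,k)$-nesting. All three options are excluded, so
\[
I_i(v)\subset I_i(u)\qquad\text{and}\qquad I_k(u)\subset I_k(v).
\]
Fix $s$ and $t$, a common point $p$ of the $i$-th gaps of $Y_t$, and a common point $q$ of the $k$-th gaps of $X_s$. Every edge $e$ occurring in a pair of the third kind in $X_s\times Y_t$ satisfies $p\in I_i(e)$ and $q\in I_k(e)$. So there are at most $C$ such edges. If $x'C$ of them belong to $X_s$ and $y'C$ to $Y_t$, then the number of these pairs is at most $\phi_{st}C^2$, where
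\begin{equation}\label{eq:phi}
\phi_{st}=x'y',\qquad x'\le x_s,\quad y'\le y_t,\quad x'+y'\le1.
\end{equation}

Adding up the three estimates and dividing by $\alpha\beta C^2$, we obtain
\begin{equation}\label{eq:count}
\frac1{\alpha\beta}\sum_{s,t}(x_sy_t-\phi_{st})\le4\eps+\frac{2(\xi+\eta)}\gamma.
\end{equation}

If $|S|\ge2$, then $\gamma\ge16$ and $\eps\le2^{-16}$. As $\phi_{st}\le1/4$, inequality \eqref{eq:count} gives
\[
\xi+\eta-1\le\xi\eta\le\frac14+4\eps+\frac{\xi+\eta}8.
\]
Hence $\xi+\eta\le(10+32\eps)/7<1.43$. So $2-\xi-\eta-16\eps>1/2$, and (i) follows from \eqref{eq:lam}.

For (ii), observe that $x_sy_t-\phi_{st}\ge\delta^2/2$, where $\delta=(x_s+y_t-1)_+$. Indeed, $x_s,y_t\ge\delta$, and by \eqref{eq:phi} one of $x_s-x'$ and $y_t-y'$ is at least $\delta/2$. By convexity, \eqref{eq:count} now gives $(\xi+\eta-1)_+^2\le8\eps+8/\gamma\le9/\gamma$, because $\gamma\ge4$. Since also $16\eps\le1/\sqrt\gamma$, part (ii) follows from \eqref{eq:lam}.
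\end{proof}

\subsection{The inductive proof}
Theorem \ref{thm:main}(a) follows from the case $S=\varnothing$ of the next statement.

\begin{prop}\label{prop:good}
If $\min_Pa_P\ge2$ or $r\le5$, then every set $S\subseteq[r-1]$ is good.
\end{prop}

\begin{proof}
Let $S\ne[r-1]$, assume that all its proper supersets are good, and let $M$ be admissible and $S$-tight. If $S$ has at most two tracks, which is always so for $r\le5$, then Lemma \ref{lem:two} splits $M$ into $(S+i)$-partite matchings $M_i$. As $|M_i|\le\Sigma(S+i)$, we get \eqref{eq:good}.

Otherwise $|S|\ge2$. By Lemma \ref{lem:pierce}, there are disjoint $(S+i)$-partite matchings $M_i\subseteq M$ with
\[
|M|\le\sum_{i\notin S}|M_i|+8\sum_{\{i,k\}}\Sigma(S+i+k),
\]
the last sum running over separated pairs. Take the numbers $\lambda_{ik}$ from Lemma \ref{lem:deficit}. Decreasing them if necessary, which preserves \eqref{eq:def}, we may assume that $\lambda_{ik}+\lambda_{ki}=8\Sigma(S+i+k)$. Then
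\[
|M|\le\sum_{i\notin S}\Big(|M_i|+\sum_k\lambda_{ik}\Big).
\]
The $i$-th summand is at most $\Sigma(S+i)$ by \eqref{eq:def}. It is also at most $|M_i|+8\sum_{k\notin S+i}\Sigma(S+i+k)=|M_i|+8\Sigma^\circ(S+i)$. This proves \eqref{eq:good}.
\end{proof}

\section{Proof of Theorem \ref{thm:second}}

Let $r\ge4$ and let all parameters equal $m\ge2$. Denote by $C$ the common value of $\Sigma(T)$ for $|T|=3$, and put $R=(r-2)(r-3)$. Fix $s\in[r-1]$ and let $S=\{s\}$. Then $\Sigma^\circ(S)=Rm^4C$, and there are $d_s=(s-1)(r-1-s)\le R/2$ unordered pairs of separated indices. We will show that
\begin{equation}\label{eq:second}
F^\circ(S)=\Sigma^\circ(S)\left(1-\frac{d_s}{Rm^2}+O(m^{-3})\right).
\end{equation}
This suffices. Indeed, by \eqref{eq:FF} and Lemma \ref{lem:one}, the ratio $f_r(m)/\Sigma(\ba)$ is the average over $s$ of $F^\circ(\{s\})/\Sigma^\circ(\{s\})$, while $\sum_sd_s=\binom{r-1}3=(r-1)R/6$.

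\subsection{Upper bound}
If $d_s=0$, then the upper bound in \eqref{eq:second} holds by Proposition \ref{prop:good}. Otherwise $S$ has two tracks, and Lemma \ref{lem:two} splits an admissible $S$-tight matching $M$ into $(S+i)$-partite matchings $M_i$. By Lemma \ref{lem:deficit}(ii) with $\gamma=m^2$,
\[
|M|\le\Sigma^\circ(S)-d_s(m^2-4m)C,
\]
as required.

\subsection{Lower bound}
We construct a large $S$-flat matching to be used in Lemma \ref{lem:insert}. For $i<s<k$, let
\[
Q_{ik}=A^iB^sA^{s-i}\;B^{k-s}A^{r-s}B^{r-k}.
\]
This is a collectable pattern of type $\{i,s,k\}$.

For each $j\notin S$ we first build a matching $N_j$, using modified parameters. If $j<s$, lower the parameters of all patterns $Q_{jk}$ to $m-1$. If $j>s$, lower the parameters of all patterns $Q_{ij}$ to $1$. For $|T|=3$ this does not affect $F^\circ(T)$, so $F^\circ(T)\ge(1-O(m^{-8}))C/m^8$ by \eqref{eq:low}. Apply Lemma \ref{lem:insert}, with the modified parameters, to $S+j$ and the empty matching. We get an $(S+j)$-tight matching to whose size every index $l\notin S+j$, unless $l<s<j$, contributes at least
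\[
\big(m^7(m-1)-m^4\big)F^\circ(S+j+l)\ge(1-O(1/m))\,C.
\]
Let $N_j$ be its blow-up by the two $(S,j)$-crossings. Then $N_j$ is $(S+j)$-partite, $S$-flat, and admissible for the modified parameters. Moreover,
\[
\sum_{j\notin S}|N_j|\ge(1-O(1/m))\,(R-d_s)\,m^2C.
\]

Let $N'$ be the staircase of the matchings $N_i$ with $i<s$, and let $N''$ be the staircase of the matchings $N_k$ with $k>s$ (one of them is empty if $d_s=0$). Form $N$ by inserting the first segment of $N''$ at the center of $N'$, and the second segment of $N'$ at the center of $N''$.

For $i<s<k$, an edge of $N_i$ and an edge of $N_k$ form $Q_{ik}$. So a clique which meets both $N'$ and $N''$ is a $Q_{ik}$-clique contained in some $N_i\cup N_k$, and its size is at most $(m-1)+1$. Hence $N$ is admissible. It is also $S$-flat, because the types of the patterns $Q_{ik}$ have three elements. By Lemma \ref{lem:insert} and \eqref{eq:low},
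\[
F^\circ(S)\ge(1-O(1/m))(R-d_s)m^2C+(1-O(m^{-4}))(m^4-m^2)RC.
\]
The right-hand side is $Rm^4C-d_sm^2C-O(RmC)$, which completes the proof of \eqref{eq:second}. \qed

\section{Proof of Theorem \ref{thm:exact}}

For $r=3$ every set $S\ne[2]$ has exactly one track. So $f(\ba)=\Sigma(\ba)$ by \eqref{eq:FF} and Lemma \ref{lem:one}.

For $r=4$ the only set with two tracks is $S=\{2\}$. Put $D=w(\{1,2,3\})$. For $i=1,3$ we have $F^\circ(S+i)=D$ and $c(S,i)=c_i$. Again by \eqref{eq:FF} and Lemma \ref{lem:one}, it suffices to prove that
\begin{equation}\label{eq:four}
F^\circ(S)=\sum_{i\in\{1,3\}}\big(w(S+i)-c_i\big)D+\max\{c_1,c_3\}D.
\end{equation}
Blowing up a largest admissible $(S+i)$-tight matching by the $(S,i)$-crossings gives an admissible $S$-flat matching of size $c_iD$. So the lower bound in \eqref{eq:four} follows from Lemma \ref{lem:insert}. For the upper bound we need one more lemma, whose proof is in Appendix \ref{app}.

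\begin{lemma}\label{lem:rect}
Let $r=4$, and let $K$ be an admissible $\{2\}$-tight matching with no two edges $u,v$ such that $I_1(v)\subset I_1(u)$ or $I_3(v)\subset I_3(u)$. Then $K$ splits into at most $\max\{c_1,c_3\}$ matchings which are $\{1,2,3\}$-partite.
\end{lemma}

Let $M$ be admissible and $S$-tight. By Lemma \ref{lem:two} there are points $z_1,z_3$ such that the sets $M_i=\{e\in M:z_i\in I_i(e)\}$, $i=1,3$, cover $M$. Split both sets as in Lemma \ref{lem:split}(ii), and delete from $M$ all classes which are not inner. This removes at most $\sum_i(w(S+i)-c_i)D$ edges.

The remaining matching $N$ is $S$-flat. Indeed, let $u$ and $v$ form an $(S,1)$-nesting with $u$ outer. Their third gaps are disjoint, so at least one of the two edges belongs to $M_1$. As $I_1(v)\subset I_1(u)$, in any case $u\in M_1$, and so $u$ has been deleted. The argument for $(S,3)$-nestings is symmetric. It remains to show that $|N|\le\max\{c_1,c_3\}D$.

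By flatness, if two edges $u,v\in N$ have nested first gaps or nested third gaps, then they form a pattern of type $\{1,2,3\}$. This pattern is determined by the signs of the differences $u_j-v_j$, $j\in[4]$, and is one of the six patterns of this type other than $P'=ABABABAB$ and $P''=ABABBABA$. So, for each of these six patterns $P$, the coordinatewise order on $N$ with the signs of $P$ is a partial order whose chains are $P$-cliques. The heights in these orders split $N$ into $D/(a_{P'}a_{P''})$ classes satisfying the assumptions of Lemma \ref{lem:rect}.

Each class splits further into at most $\max\{c_1,c_3\}$ matchings which are $\{1,2,3\}$-partite and contain only the patterns $P'$ and $P''$. In such a matching an edge is determined by its $P'$-height and its $P''$-height, so there are at most $a_{P'}a_{P''}$ edges. Thus $|N|\le\max\{c_1,c_3\}D$, and \eqref{eq:four} follows. \qed

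\section{Final remarks}

\subsection{Parameters equal to one}
For $r\ge6$, our proof of Theorem \ref{thm:main}(a) uses the assumption $m\ge2$, but only through Lemma \ref{lem:deficit}. Lemma \ref{lem:pierce} alone gives, for arbitrary parameters and $S\ne[r-1]$,
\[
F^\circ(S)\le\sum_{i\notin S}\Big(w(S+i)F^\circ(S+i)+4\sum_{k\notin S+i}w(S+i+k)F^\circ(S+i+k)\Big).
\]
By downward induction, $F^\circ(S)$ is at most the number obtained from the recursion \eqref{eq:rec} with $w+4$ in place of $w$. Hence, for all $\ba$, the number $f(\ba)$ is at most the sum \eqref{eq:Sigma} with every factor $w(S_j)$ replaced by $w(S_j)+4$.

\subsection{Open questions}
We expect that this correction is not needed.

\begin{conj}
The inequality $f(\ba)\le\Sigma(\ba)$ holds for all $r$ and all positive integers $a_P$.
\end{conj}

For $r\ge5$ we have not found the exact value of $f(\ba)$, even in the diagonal case, where Theorem \ref{thm:second} provides the first two terms.

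\begin{prob}
Determine $f_5(m)$. Is it true that, for every $r$, the function $f_r(m)$ agrees with a polynomial for all large $m$?
\end{prob}

\appendix
\section{Proof of Lemma \ref{lem:rect}}\label{app}

Identify each edge $e\in K$ with the rectangle $I_1(e)\times I_3(e)$ in the $xy$-plane. Any two rectangles overlap in at least one projection. No projection contains another, so the rectangles are linearly ordered along each axis. A pairwise intersecting family of rectangles is $\{1,2,3\}$-partite.

Call a pair of disjoint rectangles \emph{vertical} if their $x$-projections overlap, and \emph{horizontal} if their $y$-projections do. Call it \emph{rising} if the two orders agree on it, and \emph{falling} otherwise. Let $v^+,v^-,h^+,h^-\ge1$ be the largest sizes of families in which all pairs are, respectively, vertical rising, vertical falling, horizontal rising, and horizontal falling. These four kinds of pairs are the four patterns in the definition of $c_1$ and $c_3$, so $v^+v^-\le c_1$ and $h^+h^-\le c_3$. We will split $K$ into at most $\max\{v^+v^-,h^+h^-\}$ pairwise intersecting families.

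The rising pairs, directed along the $x$-axis, form a partial order, and so do the falling pairs. If the first and the last member of a chain overlap in some projection, then all its members overlap in that projection. So the pairs in a chain are all vertical or all horizontal. The heights in the two orders therefore split $K$ into $\max\{v^+,h^+\}\max\{v^-,h^-\}$ pairwise intersecting families. This suffices unless $v^+-h^+$ and $v^--h^-$ are nonzero and of opposite signs, which we now assume.

\smallskip
\emph{Case 1: all four numbers are at least $2$.} Then $\max\{v^+,v^-\}\ge3$ and $\max\{h^+,h^-\}\ge3$, and it suffices to use six families. We claim that no four rectangles have pairwise disjoint $x$-projections. Suppose otherwise, and take also three rectangles forming vertical pairs; their $x$-projections share a free point $z$. Two of the four disjoint projections lie on the same side of $z$. The one farther from $z$ meets none of the three projections through $z$, since such a projection would contain the nearer one. So its rectangle overlaps all three rectangles in the $y$-projection, and hence contains the $y$-projection of the middle one, a contradiction. By symmetry, no four rectangles have pairwise disjoint $y$-projections.

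By Lemma \ref{lem:two}, some vertical line and some horizontal line together meet all rectangles. A family of intervals with no four pairwise disjoint members splits into three pairwise intersecting families. Applying this on each of the two lines gives six families.

\smallskip
\emph{Case 2: one of the four numbers equals $1$.} Reflecting and exchanging the axes if needed, assume that $v^-=1$, so that every vertical pair is rising. Direct all disjoint pairs along the $x$-axis. This relation is transitive. Indeed, let $e\to e'\to e''$. If one of the two pairs is horizontal, then $e$ and $e''$ have disjoint $x$-projections. If both are vertical, then both are rising, and $e$ and $e''$ have disjoint $y$-projections. Using heights once more, we only need to show that a family $Z$ of pairwise disjoint rectangles has size at most $\max\{v^+,h^+h^-\}$.

List $Z$ along the $x$-axis, and cut the list between any two consecutive members which form a horizontal pair. Pairs within a piece are vertical rising, and pairs from different pieces are horizontal. If there is just one piece, then $|Z|\le v^+$.

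Otherwise, consider a piece and a rectangle $e\in Z$ outside it. The $y$-projection of $e$ meets the pairwise disjoint $y$-projections of all members of the piece, so the piece has at most two members. If it has two, then $e$ lies between them in the $y$-order and forms a horizontal rising pair with one of them, whence $h^+\ge2$. So every piece has size at most $h^+$. It follows that rising chains in $Z$ have size at most $h^+$, while falling chains have size at most $h^-$. Hence $|Z|\le h^+h^-$. \qed

\end{document}
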